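\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\at}{at}
\newcommand{\End}{\mathcal{E}nd\,}
\newcommand{\res}{\mathsf{res}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
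\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\title[Restriction from prime Fano threefolds to K3 surfaces]{Restriction of rank $2$ bundles from prime Fano threefolds to K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a general prime Fano threefold of genus $g\geq 3$ and $S\subset X$ a general anticanonical K3 surface. Restriction sends the Brambilla--Faenzi component of the moduli space of rank $2$ sheaves on $X$ with $c_1=1$ and $c_2=d$ to a Lagrangian subvariety of a moduli space of sheaves on $S$. We prove that this map is birational onto its image for all $g$ and all $d$.

In genus $9$, we show that the restricted bundle also determines the threefold as soon as $d\geq 7$. For $d=7$ the Lagrangian has exactly $112$ singular points, and they are ordinary double points.
\end{abstract}

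\maketitle

\section{Introduction}

Let $X$ be a prime Fano threefold of genus $g$, embedded by its anticanonical system, and let $S\subset X$ be a smooth hyperplane section. Tyurin observed that restriction to the K3 surface $S$ is a Lagrangian immersion on any moduli space of unobstructed simple bundles on $X$ (see \cite{Be}). His argument is infinitesimal, and does not tell whether a bundle is determined by its restriction.

The basic examples are due to Brambilla and Faenzi \cite{BF7,BFa}. For each $d\geq m_g\coloneqq\lceil g/2\rceil+1$ they construct a generically smooth component $M_X(d)$, of dimension $2d-g-2$, of the moduli space $\cM_X(2,1,d)$ of stable sheaves of rank $2$ with $c_1=1$, $c_2=d$ and $c_3=0$. For smaller $d$ this moduli space is empty. We get a rational map
$$\res\colon M_X(d)\dashrightarrow \cM_S(2,1,d),\quad E\mapsto E_S.$$
It is known to be generically injective in some cases where $M_X(d)$ has small dimension and an explicit description, notably $(g,d)=(5,4)$ in \cite{Be} and $(7,6)$ in \cite{BF7}. The closest work to ours is that of Mattei \cite{Ma}, who treats $(g,d)=(9,7)$ by homological projective duality. Our first theorem covers every genus and every $d$. A line $L\subset X$ is called \emph{ordinary} if $N_L\simeq\cO_L\oplus\cO_L(-1)$.

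\begin{theorem}[= Theorem~\ref{thmmain}]\label{introA}
Assume either that $g\geq7$ and $X$ contains an ordinary line, or that $3\leq g\leq 6$ and $X$ is general. For every $d\geq m_g$ and for $S$ general, $\res$ is birational onto its image. If $d\geq4$ and the pair $(S,E)$ is very general, then $E$ is the only vector bundle on $X$ whose restriction is $E_S$.
\end{theorem}

For $g\geq 9$ the hypothesis excludes only the Mukai--Umemura threefold \cite[\S2.3]{BFa}. The proof needs no description of $M_X(d)$. In the spirit of Donagi's variational method \cite{Do}, we let $S$ move and differentiate. This gives a criterion valid in any rank (Theorem~\ref{thmcriterion}): restriction is generically injective as soon as $\Ext^2(E,E)=0$ and the multiplication map
$$\Ext^1(E,E)\otimes H^0(X,\omega_X^{-1})\to\Ext^1(E,E\otimes\omega_X^{-1})$$
is surjective. The second condition cannot be dropped: Proposition~\ref{propexample} gives a moduli space of unobstructed rank $4$ bundles on which restriction is not generically injective. The criterion is preserved by elementary transformations along conics. The components $M_X(d)$ are defined by transformations along lines, and we show that two lines can be traded for a conic.

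In genus $9$, the threefolds containing $S$ form an open subset of a $\PP^3$. Mattei proves for $d=7$ that $E_S$ also determines $X$, and deduces a rational Lagrangian fibration $\cM_S(2,1,7)\dashrightarrow\PP^3$. We extend this to all larger $d$.

\begin{theorem}[= Theorem~\ref{thmrelative}]\label{introB}
Let $S$ be a general K3 surface of genus $9$ and let $d\geq7$. The map $(X,E)\mapsto E_S$, where $X\supset S$ and $E\in M_X(d)$, is birational onto a coisotropic subvariety $Y_d\subset\cM_S(2,1,d)$ of dimension $2d-8$. Hence there is a rational map $Y_d\dashrightarrow\PP^3$ whose general fibre is a Lagrangian birational to $M_X(d)$.
\end{theorem}

The range is optimal, since for $d=6$ the source has dimension $4$ and the target is a surface.

Finally, Mattei shows that for $(g,d)=(9,7)$ the image of $\res$ has finitely many singular points, each with two preimages, and asks whether they are ordinary double points \cite[Thm.~3.10, Rem.~3.12]{Ma}. We answer this question and count the points.

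\begin{theorem}[= Theorem~\ref{thmdouble}]\label{introC}
Let $X$ be general of genus $9$ and $S\subset X$ very general. Then $\res(\cM_X(2,1,7))$ has exactly $112$ singular points. At each of them it consists of two smooth branches meeting transversally.
\end{theorem}

We do not treat other possible components of $\cM_X(2,1,d)$, nor the singularities of the image for other values of $(g,d)$.

\subsection*{Notations and conventions}
We work over $\C$. All Fano threefolds are smooth, and $\cO_X(1)\coloneqq\omega_X^{-1}$ is very ample. We put $W\coloneqq H^0(X,\cO_X(1))$ and define the bundle $\cK$ by
\begin{equation}\label{eqK}
0\to\cK\to W\otimes\cO_X\to\cO_X(1)\to0.
\end{equation}
We write $F_Y$ for the restriction of $F$ to $Y$, and $kS$ for the divisor $s^k=0$, where $s\in W$ defines $S$. An immersion is a morphism with injective differential. Degrees of line bundles on a smooth conic are computed on $\PP^1$.

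\section{Preliminaries}

\subsection{Tyurin's theorem and good sheaves}

For a bundle $F$ on a Fano threefold $X$, let $T_F\subset H^1(S,\End F_S)$ be the image of $H^1(X,\End F)$. It is isotropic for the Serre duality pairing, because $H^2(X,\cO_X)=0$. If $F$ is simple and $\Ext^2(F,F)=0$, then $F_S$ is simple, $T_F\simeq\Ext^1(F,F)$, and $T_F$ is Lagrangian \cite[\S1]{Be}.

\begin{definition}
A simple sheaf $F$ on $X$ is \emph{good} if $\Ext^2(F,F)=\Ext^2(F,F\otimes\cK)=0$.
\end{definition}

This is an open condition in flat families. By \eqref{eqK}, it means that $\Ext^2(F,F)=0$ and that $\Ext^1(F,F)\otimes W\to\Ext^1(F,F(1))$ is surjective.

\subsection{The components $M_X(d)$}\label{seccomponents}

For the rest of this section, $X$ is as in Theorem~\ref{introA}.

By \cite[Thm.~3.2]{BFa}, every $E\in\cM_X(2,1,m_g)$ is a vector bundle without intermediate cohomology, globally generated if $g\geq4$, and the general one has $\Ext^2(E,E)=0$. The space $\cM_X(2,1,m_g)$ is irreducible, except for $g=4$ where it has two points. We let $M_X(m_g)$ be one of its components. In low genus these bundles are as follows \cite[\S3.1]{BFa}.
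\begin{itemize}
\item If $g=3$, they correspond to the lines $\ell\subset X$, through $0\to E^*\to\cO_X^3\to\cI_\ell(1)\to0$. Outside $\ell$, the bundle $E$ is the pullback of $T_{\PP^2}(-1)$ by the projection from $\ell$.
\item If $g=4$ or $6$, then $X$ is a complete intersection in $\Gr(2,4)$ or $\Gr(2,5)$, and $E$ is the restriction of the dual tautological bundle.
\item If $g=5$, then $E$ is pulled back from $\Gr(2,4)$ by projecting from the vertex of a singular quadric containing $X$. These quadrics form a smooth septic curve in the net of quadrics through $X$.
\end{itemize}

The other components are defined by induction \cite[\S3]{BF7}. Choose a component $\cH$ of the Hilbert scheme of lines whose general member is ordinary. For general $E\in M_X(d)$ and $L\in\cH$ one has $E_L\simeq\cO_L\oplus\cO_L(1)$, and $\ker(E\to\cO_L)$ is a smooth point of $\cM_X(2,1,d+1)$. The component through this point is $M_X(d+1)$. Its general member is a vector bundle $F$ with $\Ext^2(F,F)=0$. Our results hold for any choice of $\cH$ at each step.

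If $X$ is general, its lines are ordinary and form a smooth irreducible curve \cite[Thm.~4.2.7]{IP}. Let $\nu\colon\cL\to X$ be the universal line over $\cH$. It is an immersion along every ordinary line $L$, since the nonzero sections of $N_L$ vanish nowhere.

Every line of $X$ meets only finitely many lines. For $g\geq4$ this is \cite[Thm.~3.4]{Is}. If a line $L_0$ on a general quartic met all the others, then $L\mapsto L\cap L_0$ would give an unramified map $\cH\to L_0$. This is impossible, as $\omega_\cH$ is ample by adjunction in $\Gr(2,5)$.

\subsection{Technical lemmas}

Intersecting lines were studied in \cite{IS}. We need them in the following form.

\begin{lemma}\label{lempair}
Let $\cH,\cH'$ be components as above, possibly equal. There are distinct ordinary lines $L\in\cH$ and $L'\in\cH'$ which meet, and such that the general $E\in M_X(m_g)$ surjects onto $\cO_L\oplus\cO_{L'}$.
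\end{lemma}

\begin{proof}
The surfaces swept out by $\cH$ and $\cH'$ are ample. We claim that a general $L\in\cH$ meets some $L'\neq L$ of $\cH'$. This is clear if $\cH\neq\cH'$. If it failed for $\cH=\cH'$, then $\nu$ would be an embedding over a neighbourhood of $L$, and we would get $\nu(\cL)\cdot L=-1$. Since each line meets finitely many lines, $L'$ moves with $L$, so it is ordinary as well.

Put $C=L\cup L'$ and let $\Pi$ be its plane. If $E$ is globally generated along $C$, there is a natural map $E\to\cO_L\oplus\cO_{L'}$. Either it is surjective, or its image is $\cO_C$, in which case we call $C$ \emph{jumping}. Surjectivity is an open condition on $E$. If $C$ is jumping and $E$ is pulled back from a Grassmannian, then $C$ is mapped into a linear subspace contained in the Grassmannian.

\emph{Genus $8,10,12$.} Suppose $C$ is jumping. Take $S$ with $\Pic(S)=\mathbb{Z}\cdot\cO_S(1)$, meeting $C$ at two points $x,y$. The stable bundle $E_S$ has Mukai vector $(2,1,g/2)$. Let $F=\ker(E_S\to\cO_x\oplus\cO_y)$. The space $H^0(E_S)=H^0(E)$ maps to $H^0(\cO_x\oplus\cO_y)$ through $H^0(\cO_C)=\C$, so $H^1(F)\neq0$. By duality there is a nonsplit extension $0\to\cO_S\to G\to F\to0$. A destabilizing subsheaf of $G$ would map isomorphically onto a subsheaf of finite colength in $F$, and this would split the extension. So $G$ is stable. But $v(G)=(3,1,g/2-1)$ has square $4-g<-2$, a contradiction.

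\emph{Genus $7,9$.} It suffices to have $H^0(C,E^*_C)=0$ for general $E$. For $g=7$ this is proved for every conic in \cite[\S6]{Ku}. For $g=9$ we use \cite[\S3]{BF9}, with $\cU$ the tautological bundle. There is a resolution $0\to E_0^*\to\cU\to\cI_C\to0$ with $E_0\in M_X(6)$, the bundles $E^*$ and $E^*\otimes\cU$ are acyclic, and $\Ext^1(E_0,E)=0$ for $E\not\simeq E_0$. Thus $H^0(E^*_C)\simeq H^2(E^*\otimes E_0^*)\simeq\Ext^1(E_0,E)^*=0$.

\emph{Genus $5$.} If $C$ is jumping, the singular quadric defining $E$ contains $\Pi$. As $\Pi\not\subset X$, the quadrics of the net containing $\Pi$ lie on a line. This line does not contain the septic.

\emph{Genus $4,6$.} Pairs of intersecting lines in the Grassmannian form an irreducible variety, and the general pair is not jumping. Containing such a pair imposes a constant number of linear conditions on the equations of $X$. So the variety of triples $(X,L,L')$ is irreducible. It dominates the space of threefolds by the first paragraph, and hence so does its open subset of non-jumping pairs.

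\emph{Genus $3$.} Apply the same argument to quadruples $(X,\ell,L,L')$ with $\ell\cap C=\emptyset$. The general quartic contains such a configuration with $\ell\cap\Pi=\emptyset$. The projection from $\ell$ is then an isomorphism on $\Pi$, so $C$ is not jumping.
\end{proof}

\begin{lemma}\label{lemtransform}
Let $0\to F\to E\to Q\to0$ be exact, with $E$ a rank $2$ bundle with $c_1=1$. Assume one of the following.
\begin{enumerate}
\item $Q=\cO_L$ or $Q=\cO_L\oplus\cO_{L'}$ for distinct ordinary lines, and $A=\cO_X$.
\item $Q$ is a line bundle of degree $1$ on a smooth conic with trivial normal bundle, and $A=\cO_X$ or $A=\cK$.
\end{enumerate}
Then $\Ext^i(E,Q\otimes A)=0$ for $i>0$. If $\Ext^2(E,E\otimes A)=0$, then $\Ext^2(F,F\otimes A)=0$.
\end{lemma}

\begin{proof}
Let $C$ be a component of the support of $Q$, and $Q'$ the corresponding summand. Then $E_C$ is an extension of $Q'$ by a line bundle of degree $1$. So $E^*\otimes Q'$ is $\cO\oplus\cO(-1)$ in case (1), and trivial in case (2). Since $H^1(C,\cK_C)=0$, the summands of $\cK_C$ have degree at least $-1$. This gives the first claim.

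It follows that $\Ext^2(E,F\otimes A)=0$. Hence $\Ext^2(F,F\otimes A)$ embeds into
$$\Ext^3(Q,F\otimes A)\simeq\Hom(F\otimes A,Q(-1))^*.$$
Consider the exact sequence $\mathcal{T}or_1(Q,\cO_C)\to F_C\to E_C\to Q_C\to0$. Modulo torsion, its first term is $N_C^*\otimes Q'$. The kernel of $E_C\to Q_C$ is a line bundle of degree $1$, or of degree $0$ if $L$ and $L'$ meet. So every quotient line bundle of $F_C$ has degree $\geq0$ in case (1), and $\geq1$ in case (2). As $Q'(-1)$ has degree $-1$, we get $\Hom(F\otimes A,Q'(-1))=0$.
\end{proof}

The first claim shows that a surjection $E\to Q$ as above extends to any flat deformation of $E$ and $Q$. For this it is enough that $E$ be locally free near the support of $Q$.

\section{A criterion for generic injectivity}

\subsection{The criterion}
Here $X$ is any Fano threefold, and the rank is arbitrary.

\begin{lemma}\label{lemsocle}
Let $E$ be a good bundle, $\cB=\End E_S$ and $o\in H^1(S,\cB(-k))$. If $k=1$ and $W\cdot o\subset T_E$, or if $k\geq2$ and $W\cdot o=0$, then $o=0$.
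\end{lemma}

\begin{proof}
Let $k=1$. Since $T_E$ is isotropic, $o$ is orthogonal to $W\cdot T_E\subset H^1(\cB(1))$. The maps
$$H^1(\End E)\otimes W\to H^1(\End E(1))\to H^1(\cB(1))$$
are both surjective because $E$ is good. So $o=0$ by Serre duality.

Let $k\geq2$. We have $\cB=\cO_S\oplus\cB_0$ with $H^1(\cO_S(-k))=0$. As $E_S$ is simple, $H^0(\cB_0(-j))=0$ for $j\geq0$. Three elements of $W$ without common zero on $S$ give an exact Koszul sequence
$$0\to\cB_0(-k)\to\cB_0(1-k)^3\to\cB_0(2-k)^3.$$
The last term has no sections, so $H^1(\cB_0(-k))\to H^1(\cB_0(1-k))^3$ is injective.
\end{proof}

\begin{theorem}\label{thmcriterion}
Let $M$ be an irreducible open subset, of finite type, of the moduli space of simple bundles on $X$. Assume that its general member is good. For very general $(S,E)\in|\cO_X(1)|\times M$, every vector bundle $F$ on $X$ with $F_S\simeq E_S$ is isomorphic to $E$. In particular, restriction to a general $S$ is generically injective on $M$.
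\end{theorem}

\begin{proof}
The second statement follows from the first by constructibility. Suppose the first is false. Bundles on $X$ fit into countably many families of finite type. So there is an irreducible variety $B$, \'etale over $|\cO_X(1)|\times M$, parametrizing triples $(S,E,F)$ with $S$ smooth, $E$ good, $F_S\simeq E_S$ and $F\not\simeq E$.

For $k\gg0$ we have $H^1(E^*\otimes F(-k))=0$ on all of $B$. An isomorphism on $kS$ would then lift to a map $E\to F$ whose determinant does not vanish on $S$, that is, to an isomorphism. So there is a largest $k\geq1$ such that $E_{kS}\simeq F_{kS}$ at the general point of $B$. After shrinking $B$, we have an isomorphism of families $\phi\colon E_{kS}\to F_{kS}$, and $E$ and $F$ are not isomorphic on $(k+1)S$ at any point of $B$. Fix a point of $B$ and identify $\End F_S$ with $\cB=\End E_S$.

\emph{Step 1: $T_F=T_E$.} The tangent vectors of $B$ along which $S$ is constant show that $T_E\subset T_F$. Equality holds since $T_E$ is Lagrangian and $T_F$ is isotropic.

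\emph{Step 2: $H^1(\End F)\to H^1(\cB)$ is injective.} Let $N_j\subset H^1(\cB(-j))$ be the image of $H^1(\End F(-j))$. Then $N_0=T_E$ and $W\cdot N_j\subset N_{j-1}$. By Lemma~\ref{lemsocle} and induction, $N_j=0$ for $j\geq1$. So $H^1(\End F(-j-1))\to H^1(\End F(-j))$ is surjective for $j\geq1$. These groups vanish for $j\gg0$, hence $H^1(\End F(-1))=0$.

\emph{Step 3: moving $S$.} Lift $\phi$ to maps $\phi_i\colon E\to F$ on an affine cover of $X$, and write $\phi_i-\phi_j=s^k\eta_{ij}$. The $\eta_{ij}$ define a class $o\in H^1(\cB(-k))$. It is nonzero, as $\phi$ does not extend to $(k+1)S$.

Given $t\in W$, take the tangent vector of $B$ along which $E$ is constant and $s$ becomes $s+\eps t$. The corresponding deformation of $F$ is glued by $1+\eps\kappa_{ij}$, for some class $\kappa\in H^1(\End F)$. Since $\phi$ deforms, there are $\phi'_i$ and $\eta'_{ij}$ with
$$(\phi_i+\eps\phi_i')-(1+\eps\kappa_{ij})(\phi_j+\eps\phi_j')=(s+\eps t)^k(\eta_{ij}+\eps\eta'_{ij}).$$
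The coefficient of $\eps$ gives
\begin{equation}\label{eqcech}
\phi_i'-\phi_j'-\kappa_{ij}\phi_j\equiv ks^{k-1}t\,\eta_{ij}\pmod{s^k}.
\end{equation}
If $k=1$, this says that $t\cdot o=-\kappa_S\in T_F=T_E$.

If $k\geq2$, reducing \eqref{eqcech} modulo $s$ gives $\kappa_S=0$. So $\kappa=0$ by Step 2, and we may take $\kappa_{ij}=0$. Then \eqref{eqcech} says that $t\cdot o$ is in the kernel of
$$s^{k-1}\colon H^1(S,\cB(1-k))\to H^1(kS,\End E_{kS}).$$
Since $H^0(\cB)=\C$ and $H^0(\cB(-j))=0$ for $j>0$, the only endomorphisms of $E_{(k-1)S}$ are the scalars. They lift to $kS$, so this kernel is zero and $t\cdot o=0$.

In both cases Lemma~\ref{lemsocle} gives $o=0$, a contradiction.
\end{proof}

\subsection{An example}
In the criterion, it is not enough to assume $\Ext^2(E,E)=0$.

\begin{proposition}\label{propexample}
Let $X$ be general of genus $6$. The moduli space of simple rank $4$ bundles on $X$ has an irreducible open subset of dimension $5$, whose members are unobstructed, on which restriction to a general $S$ is not generically injective.
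\end{proposition}

\begin{proof}
The quadrics containing $X\subset\PP^7$ form a $\PP^5$. Their discriminant is a double hyperplane plus an EPW sextic, which is integral \cite{DK}. So the pairs $(Q,\cS)$, where $Q\supset X$ is a smooth quadric and $\cS$ is one of its two globally generated spinor bundles \cite{Ot}, form an irreducible fivefold.

On $Q$, the sheaf $\cO_X$ has the Pfaffian resolution $\cO(-5)\to\cO(-3)^5\to\cO(-2)^5\to\cO$. By Bott's theorem, the traceless part of $\End\cS(-j)$ is acyclic for $j=0,3,5$, and its only cohomology for $j=2$ is $H^2=\C$. Hence $E=\cS_X$ is simple, with $\Ext^1(E,E)=\C^5$ and $\Ext^2(E,E)=0$.

The same resolution gives $H^0(\cS)=H^0(E)$ and $H^0(\cS(1))\subset H^0(E(1))$. So $E$ determines the linear presentation of $\cS$ on $\PP^7$, and therefore the pair $(Q,\cS)$. Our fivefold is thus open in the moduli space. But the two spinor bundles of $Q$ become isomorphic on every smooth hyperplane section of $Q$ \cite{Ot}.
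\end{proof}

\section{Studying $M_X(d)$ and its restriction}

In this section $X$ is as in Theorem~\ref{introA}.

\subsection{Trading two lines for a conic}

\begin{proposition}\label{propconic}
For each $d\geq m_g$ there is an irreducible family of conics covering $X$ with the following property. For a general conic $C$ in the family and a general $E\in M_X(d)$, the bundle $N_C$ is trivial, $E$ surjects onto the line bundle $Q$ of degree $1$ on $C$, and the kernel of any such surjection lies in $M_X(d+2)$.
\end{proposition}

\begin{proof}
Let $\cH$ and $\cH'$ be the components used to pass from $M_X(d)$ to $M_X(d+1)$ and then to $M_X(d+2)$. Take $L,L'$ as in Lemma~\ref{lempair} and put $Q_0=\cO_L\oplus\cO_{L'}$.

The general $E\in M_X(d)$ surjects onto $Q_0$. This follows by induction on the second Chern class: a transformation along a general line changes nothing near $L\cup L'$, and the surjection extends to deformations. By Lemma~\ref{lemtransform}, $F_0=\ker(E\to Q_0)$ lies on a unique component of $\cM_X(2,1,d+2)$.

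Deform $L$ and $L'$ to general, hence disjoint, lines $L_1\in\cH$ and $L_2\in\cH'$. Then $F_0$ deforms to $\ker(F_1\to\cO_{L_2})$, where $F_1=\ker(E\to\cO_{L_1})\in M_X(d+1)$. Deforming $F_1$ to a general member of $M_X(d+1)$, we see that the component of $F_0$ is $M_X(d+2)$.

Next, $\chi(N_{L\cup L'})=2$, so $L\cup L'$ moves in an irreducible family of conics of dimension at least $2$. Reducible conics depend on one parameter, so the general member $C$ is smooth. Suppose the family swept out only a surface $Y$. On a resolution of $Y$ we would have $C^2\geq1$, so $\deg Y\leq4$ by the Hodge index theorem, with equality only if the hyperplane sections of $Y$ are rational. This forces $Y$ to be a non-normal hyperplane section of a smooth quartic, which is impossible. So the family covers $X$, and $N_C$ is trivial.

Along an arc in this family, after base change, the conics have equations $xy-b^2z^2=0$ in their planes, with $b(0)=0$. The cokernels of the matrices $\left(\begin{smallmatrix}x&bz\\ bz&y\end{smallmatrix}\right)\colon\cO_{\PP^2}(-1)^2\to\cO_{\PP^2}^2$ form a flat deformation of $Q_0$ to line bundles $Q$ of degree $1$ on smooth conics. The surjection $E\to Q_0$ extends. So $F_0$ is a limit of kernels of surjections $E\to Q$. These kernels form an irreducible family, which therefore lies in $M_X(d+2)$.
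\end{proof}

\subsection{The first two values of $d$}

The next lemma is modelled on \cite[Prop.~1]{Be}.

\begin{lemma}\label{lemserre}
Let $F$ be a rank $2$ bundle with $c_1=1$ and
\begin{equation}\label{eqvanish}
H^1(F)=H^1(F(1))=H^2(F)=H^2(F(-1))=0.
\end{equation}
If $F$ has a section vanishing along a curve $Z$ with $H^1(N_Z\otimes\cK)=0$, then $\Ext^2(F,F\otimes\cK)=0$.
\end{lemma}

\begin{proof}
By \eqref{eqK} and \eqref{eqvanish}, $H^2(F(-1)\otimes\cK)=H^2(F\otimes\cK)=0$. Since $F_Z=N_Z$, we get $H^2(F\otimes\cI_Z\otimes\cK)=0$. Conclude with the sequence $0\to F(-1)\to\End F\to F\otimes\cI_Z\to0$.
\end{proof}

\begin{proposition}\label{propbase}
Let $d_0=\max(4,m_g)$. The general members of $M_X(d_0)$ and $M_X(d_0+1)$ are good.
\end{proposition}

\begin{proof}
Let $E\in M_X(m_g)$ be general. A general section $\sigma$ of $E$ vanishes along a smooth, connected and linearly normal elliptic curve $Z_0$ of degree $m_g$. For $g=3$, it is the cubic residual to $\ell$ in a general plane. The vanishing of $\Ext^2(E,E)$ gives $H^1(N_{Z_0})=0$ \cite[Rem.~3]{Be}.

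\emph{Step 1: every quotient line bundle of $N_{Z_0}$ has degree at least $2$.} If $g\geq4$, such a quotient is globally generated and has no $H^1$, so this is clear.

If $g=3$, write $X=\{x_0c_0+x_1c_1+x_2c_2=0\}$ and $Z_0=\{x_0=x_1=c_2=0\}$, for general cubics $c_i$. Then $N_{Z_0}(-1)$ is the kernel of $(c_0,c_1)\colon\cO_{Z_0}^2\to\cO_{Z_0\cap\ell}$, and $(c_0:c_1)$ takes distinct values at the three points of $Z_0\cap\ell$. A line subbundle of $N_{Z_0}$ of degree $\geq2$ would give an invertible subsheaf of $\cO_{Z_0}^2$ of degree $\geq-1$. Its dual has at most one section, so it lies in a constant subbundle. But a constant subbundle meets $N_{Z_0}(-1)$ in degree $\leq-2$. As $\deg N_{Z_0}=3$, the claim follows.

\emph{Step 2.} Let $N\supset N_{Z_0}$ be a rank $2$ bundle on $Z_0$ of degree at least $4$. By Step 1, all its Harder--Narasimhan slopes are at least $2$. The kernel of the evaluation map of $\cO_{Z_0}(1)$ is semistable \cite[Thm.~1.2]{Bu}, of slope $-m_g/(m_g-1)>-2$. Therefore
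\begin{equation}\label{eqelliptic}
H^1(N)=H^1(N(-p))=0\ \text{ for } p\in Z_0,\qquad H^0(N)\otimes W\twoheadrightarrow H^0(N(1)).
\end{equation}
If $m_g\geq4$, we may take $N=N_{Z_0}$, and Lemma~\ref{lemserre} shows that $E$ is good.

\emph{Step 3: attaching a curve.} It remains to treat $d=m_g+1$, and $d=m_g+2$ when $m_g=3$. Let $C$ be a general line of $\cH$ in the first case, and a general conic as in Proposition~\ref{propconic} in the second. We can choose $\sigma$ and $C$, each general, so that $Z_0$ meets $C$ at a point $p$. Indeed, the conics cover $X$. For lines with $g\geq4$, the bundle $\nu^*E$ is globally generated with $c_2>0$. For lines with $g=3$, the projection from $\ell$ is dominant on $\cL$, since the two lines of Lemma~\ref{lempair} have distinct images. In the case of lines, $Z_0$ is moreover transverse to $\nu$ at $p$, by generic smoothness.

The bundle $E_C$ is $\cO\oplus\cO(1)$ or $\cO(1)^2$, so $\sigma_C$ has a single simple zero. Thus $Z=Z_0\cup C$ has one node, at $p$. Let $F$ be the kernel of the surjection
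$$E\to\cI_{Z_0}(1)\to Q\coloneqq\cO_X(1)\otimes\cO_C(-p).$$
Then $F\in M_X(d)$ and $F/\sigma\simeq\cI_Z(1)$. Since $E$ is globally generated along $C$ and $\deg Q\leq1$, the maps $H^0(E(j))\to H^0(Q(j))$ are onto for $j=0,1$. So $F$ satisfies \eqref{eqvanish}. In particular $W\to H^0(\cO_Z(1))$ is onto.

The restrictions of $N_Z$ to $Z_0$ and $C$ are the positive elementary modifications of $N_{Z_0}$ and $N_C$ at $p$, in the direction of the other branch \cite[\S3]{HH}. So $N\coloneqq N_Z|_{Z_0}$ satisfies \eqref{eqelliptic}. The bundle $N'\coloneqq N_Z|_C$ is $\cO\oplus\cO(1)$ for a conic. For a line it is $\cO^2$, by transversality. It follows that $H^1(N_Z)=0$, and that $H^0(N_Z)$ surjects onto both $H^0(N)$ and $H^0(N')$. Consider
$$0\to H^0(N'\otimes Q)\to H^0(N_Z(1))\to H^0(N(1)).$$
The left term is spanned by products of sections of $N_Z$ with linear forms vanishing on $Z_0$. The products also span the right term, by \eqref{eqelliptic}. So $H^0(N_Z)\otimes W\to H^0(N_Z(1))$ is onto, and $H^1(N_Z\otimes\cK)=0$.

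\emph{Step 4: smoothing.} Deform $F$ to a general bundle $F_t\in M_X(d)$. As $H^1(F)=0$, the section $\sigma$ extends. The quotients $F_t/\sigma_t$ form a flat family of torsion-free sheaves of rank one. So they are the sheaves $\cI_{Z_t}(1)$ for a flat deformation $Z_t$ of the local complete intersection $Z$. By semicontinuity, Lemma~\ref{lemserre} applies to $F_t$.
\end{proof}

\subsection{Generic injectivity}

\begin{theorem}\label{thmmain}
For $d\geq\max(4,m_g)$, the general member of $M_X(d)$ is good, so Theorem~\ref{thmcriterion} applies to it. For every $d\geq m_g$ and $S$ general, $\res\colon M_X(d)\dashrightarrow\cM_S(2,1,d)$ is birational onto its image.
\end{theorem}

\begin{proof}
If the general member of $M_X(d)$ is good, then so is the general member of $M_X(d+2)$, by Proposition~\ref{propconic} and Lemma~\ref{lemtransform}(2). Together with Proposition~\ref{propbase}, this proves the first claim, and the second for $d\geq4$.

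Let $d=3$. If $g=4$, then $M_X(3)$ is a point. If $g=3$, then $E_S$ determines $\ell\cap S$, the only point where it is not globally generated. A general point of $\nu(\cL)$ lies on a single line, because each line meets finitely many lines. So $E_S$ determines $\ell$, and hence $E$.
\end{proof}

\section{Varying the threefold in genus $9$}

From now on $g=9$. Let $\Sigma=LG(3,6)\subset\PP V_{14}$, with tautological bundle $\cU$. We take $X=\Sigma\cap\PP V_{11}$ general and $S=\Sigma\cap\PP V_{10}$, with $V_{10}\subset V_{11}$. The definition of $M_X(d)$ then involves no choice. As $X$ runs over an open subset of $\PP^3=\PP(V_{14}/V_{10})$, these components form an irreducible family $\cM_{\mathfrak X}(d)$. We use two known facts for $d=7$.
\begin{itemize}
\item The space $\cM_X(2,1,7)=M_X(7)$ is an irreducible threefold, and its general member is globally generated \cite[Thm.~5.1]{BF9}.
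\item The map $\cM_{\mathfrak X}(7)\to\cM_S(2,1,7)$ is an open immersion on the globally generated locus \cite[Prop.~4.8]{Ma}.
\end{itemize}

By Bott's theorem, $T_\Sigma(-j)=S^2\cU^*(-j)$ is acyclic for $j=1,2,3,5$, and has only $H^5$ for $j=4$. The Koszul complexes of $X$ and $S$ and the normal bundle sequences then give
\begin{equation}\label{eqbott}
H^2(T_X(-2))=0,\qquad V_{14}/V_{10}\hookrightarrow H^1(T_S(-1)),\qquad V_{14}/V_{11}\simeq H^1(T_X(-1)).
\end{equation}
For the last isomorphism we also use $h^{2,1}(X)=3$.

\subsection{Very good sheaves}

For a sheaf $F$ on $X$, the Atiyah class defines a map
$$\tau_F\colon\Ext^1(F,F)\to H^2(X,\Omega_X),\quad\xi\mapsto\tr(\at_F\circ\xi).$$
For a rank $2$ bundle $E$, let $\cA$ be the bundle of traceless endomorphisms, and let $\cD$ be the pushforward of $T_{\PP(E)}$ to $X$. We have the Atiyah sequence
$$0\to\cA\to\cD\to T_X\to0.$$
Its connecting map $H^1(T_X(-1))\to H^2(\cA(-1))$ is Serre dual to $\tau_E$, up to sign. So if $\Ext^2(E,E)=0$, then $\tau_E$ is surjective if and only if $H^1(\cD(-1))=0$.

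\begin{definition}
A good sheaf $F$ is \emph{very good} if the composition
$$\Ext^1(F,F\otimes\cK)\to\Ext^1(F,F)\otimes W\xrightarrow{\tau_F\otimes1}H^2(\Omega_X)\otimes W$$
is surjective. Equivalently, $\tau_F$ is surjective and $\ker\tau_F\otimes W\to\Ext^1(F,F(1))$ is surjective.
\end{definition}

Since $\Ext^2(F,F\otimes\cK)=0$, classes in $\Ext^1(F,F\otimes\cK)$ extend to deformations of $F$. So being very good is an open condition. Likewise, surjectivity of $\tau_F$ is open among sheaves with $\Ext^2(F,F)=0$.

\begin{lemma}\label{lemtrace}
In the setting of Lemma~\ref{lemtransform}, if $\tau_E$ is surjective then so is $\tau_F$. In case (2), if $E$ is very good then so is $F$.
\end{lemma}

\begin{proof}
Let $j\colon F\to E$ be the inclusion. As $\Ext^1(E,Q\otimes A)=0$, each class in $\Ext^1(E,E\otimes A)$ has the form $j\eta$ with $\eta\in\Ext^1(E,F\otimes A)$. By naturality of the Atiyah class and cyclicity of the trace, $\tr(\at_F\circ\eta j)=\tr(\at_E\circ j\eta)$. Apply this with $A=\cO_X$ and $A=\cK$.
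\end{proof}

\begin{lemma}\label{lemgg}
The general $E\in M_X(8)$ is globally generated.
\end{lemma}

\begin{proof}
By construction and semicontinuity, $E(-1)$ is acyclic, $h^0(E)=4$, and $E$ has no higher cohomology. A globally generated subsheaf of $E$ with $c_1\leq0$ has at most two sections. So, by stability, $E$ is generated in codimension one. Define $J$ by
\begin{equation}\label{eqJ}
0\to E^*\to H^0(E)^*\otimes\cO_X\to J\to0.
\end{equation}
Then $J$ is torsion-free of rank $2$, with $c_1=1$ and $c_2=8$. It is stable because $H^0(J^*)=0$, and $J(-1)$ is acyclic by Serre duality. It determines $E$, as $E^*$ is the kernel of its evaluation map. It is locally free exactly when $E$ is globally generated. Since $\dim M_X(8)=5$, it suffices to show that the non-locally free $J$ depend on at most $4$ parameters.

Let $G=J^{**}$ and $Q=G/J$. Then $H^i(Q(-1))\simeq H^i(G(-1))$ for all $i$, and this vanishes for $i=0$. Therefore
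$$0\geq\chi(Q(-1))=\chi(G(-1))=c_3(G)/2.$$
By \cite[Prop.~2.6]{Ha}, $c_3(G)\geq0$, with equality only if $G$ is locally free. So $G$ is locally free and $Q(-1)$ is acyclic. As $c_2(G)\geq6$, a nonzero $Q$ is a pure one-dimensional sheaf of multiplicity $1$ or $2$.

In the first case $Q=\cO_L$ and $G\in M_X(7)$, and the surjection is unique up to scalar. This gives $1+3$ parameters.

In the second case $G\in M_X(6)$, which is a curve. The sheaf $Q$ is a line bundle of degree $1$ on a smooth conic, or an extension of some $\cO_L$ by some $\cO_{L'}$. (On a double line, use that $N_L^*$ is globally generated.) The group $\Ext^1(\cO_L,\cO_{L'})$ has dimension at most $1$, and vanishes for disjoint lines. So $Q$ depends on at most $2$ parameters. Also $\dim\Hom(G,Q)\leq2$. This gives at most $1+2+1$ parameters.
\end{proof}

\begin{proposition}\label{propverygood}
For $d\geq7$, the general member $E$ of $M_X(d)$ is very good.
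\end{proposition}

\begin{proof}
By Proposition~\ref{propconic} and Lemma~\ref{lemtrace}, it is enough to treat $d=7$ and $d=8$.

Let $d=7$. The tautological class $h$ on $\PP(E)$ is nef, with $h^4=c_1^3-2c_1c_2=2$ and $K_{\PP(E)}=-2h$. Kawamata--Viehweg vanishing gives $H^1(S^2E)=0$, so $\Ext^1(E,E(1))=0$.

The space $H^1(\cD(-1))$ parametrizes first-order deformations of $(X,\PP(E))$ trivialized over $S$. It injects into $H^1(T_X(-1))$, which is the tangent space of $\PP^3$ by \eqref{eqbott}. A nonzero element would give a nonzero tangent vector of $\cM_{\mathfrak X}(7)$ killed by restriction, and there is no such vector. So $\tau_E$ is surjective and $E$ is very good.

Let $d=8$. The map $\tau_E$ is surjective by Lemma~\ref{lemtrace} and openness, so its kernel has dimension $5-3=2$. By Lemma~\ref{lemgg} the sheaf $J$ in \eqref{eqJ} is a bundle, and we have
$$0\to J(-1)\to H^0(E)\otimes\cO_X\to E\to0.$$
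Since $J(-1)$ is acyclic, the class $\alpha$ of this extension spans $\Ext^1(E,J(-1))$. For $i=1,2$ we have $\Ext^i(E,\cO_X(-1))=\Ext^i(E,\cO_X)=0$. So \eqref{eqJ} gives isomorphisms
$$\Ext^1(E,J(-1))\simeq\Ext^2(E,E(-2)),\qquad\Ext^1(E,J)\simeq\Ext^2(E,E(-1)),$$
compatible with multiplication by $W$. By Serre duality $\Ext^1(E,E(1))\simeq\C$, and the multiplication map $\Ext^1(E,E)\otimes W\to\C$ has rank $\dim(W\cdot\alpha)$.

If $t\cdot\alpha=0$, then $t\colon J(-1)\to J$ factors through $H^0(E)\otimes\cO_X=H^0(J)^*\otimes\cO_X$. Taking traces, $t$ lies in the image of $\bigwedge^2H^0(J)\to W$, which has dimension at most $6$. So the rank is at least $11-6=5$. Hence the multiplication map is nonzero on $\ker\tau_E\otimes W$, and $E$ is very good.
\end{proof}

\subsection{Recovering the threefold}

We recover $X$ from the class of the ribbon $2S\subset X$. Ribbons are used in a similar way in the extension theory of \cite{CDS}.

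\begin{theorem}\label{thmrelative}
For $d\geq7$ and $S$ general, the restriction map $\cM_{\mathfrak X}(d)\dashrightarrow\cM_S(2,1,d)$ is birational onto its image, which is coisotropic of dimension $2d-8$.
\end{theorem}

\begin{proof}
Let $E$ be a very good bundle on $X$, so that $H^1(\cD(-1))=0$. We first claim that a class $o\in H^2(\cD(-2))$ with $W\cdot o=0$ is zero. By \eqref{eqbott}, it lifts to $\tilde o\in H^2(\cA(-2))$. Then $W\cdot\tilde o$ lies in the image of $H^1(T_X(-1))$, which is the annihilator of $\ker\tau_E$. So $\tilde o$ annihilates $W\cdot\ker\tau_E=H^1(\cA(1))$, and $\tilde o=0$.

Now let $S$ vary too. Let $\mathcal Z$ be the smooth variety of triples $(S,X,E)$ with $S\subset X\subset\Sigma$ and $E\in M_X(d)$ a very good bundle. By Proposition~\ref{propverygood} and Theorem~\ref{thmmain}, it suffices to show that a general $(S,X',E')\in\mathcal Z$ does not have the same restriction as any $(S,X,E)\in\mathcal Z$ with $X\neq X'$. Suppose it does. Then there is an irreducible family of such pairs of triples which dominates the factor $(S,X',E')$. Take a general point of it. There, every tangent vector to this factor lifts to the family.

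Let $\cD'$ and $\cD_0$ be the analogues of $\cD$ for $(X',E')$ and for $(S,E_S)$. Let $e'\in H^1(\cD_0(-1))$ be the class of
$$0\to\cD_0\to\cD'_S\to\cO_S(1)\to0,$$
and let $\bar e$ be its image in $H^1(\cD_S(-1))$, where $\cD_S$ is the restriction of $\cD$.

Move $S$ inside $X'$ in the direction $t\in H^0(\cO_S(1))$, keeping $(X',E')$ fixed. The Kodaira--Spencer class of $\PP(E_S)$ is $t\cdot e'$. Lifting this tangent vector, we see that this deformation of $\PP(E_S)$ embeds in a deformation of $\PP(E)$. So $t\cdot\bar e$ is the restriction of a class in $H^1(X,\cD)$.

Consequently, the image of $\bar e$ under the connecting map $H^1(\cD_S(-1))\to H^2(\cD(-2))$ is killed by $W$, and it vanishes by the claim. Since $H^1(\cD(-1))=0$, we get $\bar e=0$. It follows that the class in $H^1(T_S(-1))$ of the normal sequence of $S\subset X'$ vanishes in $H^1(T_X|_S(-1))$. It is therefore a multiple of the class of the normal sequence of $S\subset X$. These two classes span the images of $V'_{11}/V_{10}$ and $V_{11}/V_{10}$ under the injection in \eqref{eqbott}. So $X=X'$, a contradiction.

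The image has dimension $(2d-11)+3$. It is coisotropic because it is swept out by Lagrangians.
\end{proof}

\section{The double points for $g=9$ and $d=7$}

Let $X$ be general and $S\subset X$ very general, so that $\Pic(S)=\mathbb Z\cdot\cO_S(1)$. Write $\cM_X=\cM_X(2,1,7)$ and $\cM_S=\cM_S(2,1,7)$, and let $\cH$ be the curve of lines. We recall the following results.
\begin{itemize}
\item The threefold $\cM_X$ is the blow-up of an abelian threefold along $\cH$. The exceptional divisor $D$ consists of the sheaves which are not globally generated. A sheaf $F\in D$ over $L\in\cH$ fits into an exact sequence
\begin{equation}\label{eqD}
0\to\cO_X\xrightarrow{\gamma}\cU^*\to F\to\cO_L(-1)\to0.
\end{equation}
See \cite[Thm.~5.1, Lem.~5.2]{BF9}.
\item The map $\res\colon\cM_X\to\cM_S$ is a Lagrangian immersion defined everywhere, and two distinct sheaves with the same image both lie in $D$. See \cite[Prop.~3.8, Thm.~3.10]{Ma}.
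\end{itemize}

\subsection{The curve of lines on $S$}

\begin{lemma}\label{lemnodes}
The map $\lambda\colon\cH\to S$, $L\mapsto L\cap S$, is an immersion. Its image has exactly $112$ singular points, and they are nodes.
\end{lemma}

\begin{proof}
The map $\nu\colon\cL\to X$ is an immersion, birational onto its image. By Bertini's theorem $\nu^{-1}(S)$ is a smooth section of $\cL\to\cH$, so $\lambda$ is an immersion. To prove that its image is nodal, it suffices to show that only finitely many points of $X$ lie on three lines or on two tangent sheets of $\nu$.

The lines through a point of $\Sigma$ form a Veronese surface. So triples of distinct concurrent lines depend on $12$ parameters, and each spans a $\PP^3$, which imposes $12$ conditions on $V_{11}$. Hence $X$ contains finitely many of them.

Pairs of distinct intersecting lines form an irreducible variety of dimension $10$, and each imposes $9$ conditions. So the variety of triples $(X,L,L')$ is irreducible, of relative dimension $1$ over the space of threefolds. It is therefore enough to check that the two sheets are transverse at its general point.

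Use the chart of $\Sigma$ given by symmetric $3\times3$ matrices $(a_{ij})$, on which linear forms are combinations of minors. Lines have the form $\{b+x\,uu^t\}_{x\in\C}$, and we may take $L=\C e_{11}$ and $L'=\C e_{22}$. If the sheet through $L$ is tangent to $L'$ at the origin, then $X$ contains a first-order deformation of $L$ of the form
$$xe_{11}+\eps\bigl(e_{22}+xu_2(e_{12}+e_{21})+xu_3(e_{13}+e_{31})\bigr).$$
A linear form vanishing on $L\cup L'$ restricts to it as $\eps x(c_1u_2+c_2u_3+c_3)$. Here $c_1,c_2,c_3$ are its coefficients of $a_{12}$, $a_{13}$ and $a_{11}a_{22}-a_{12}^2$, and they are arbitrary. Three general equations $c_1u_2+c_2u_3+c_3=0$ have no common solution, which proves transversality.

The invariants of $\cH$ are classical; we recall the computation. Lines in $\Sigma$ correspond to isotropic planes $A\subset\C^6$. These form a hyperplane section of $\Gr(2,6)$, with canonical class $-5\sigma_1$. The curve $\cH$ is the zero locus of three sections of the rank $2$ bundle $(A^\perp/A)\otimes\det A^*$, which has $c_1=2\sigma_1$ and $c_2=2\sigma_2$. Hence $K_\cH=\sigma_1$ has degree $8\sigma_1^2\sigma_2^3=32$, and $\cH$ has genus $17$. The surface $\nu(\cL)$ has degree $2\sigma_1\cdot\cH=64$, so it belongs to $|\cO_X(4)|$. Thus $\lambda(\cH)$ has arithmetic genus $1+16\cdot16/2=129$, and it has $129-17=112$ nodes.
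\end{proof}

\subsection{Transversality}

Let $P$ be the variety of pairs $(x,[\gamma])\in S\times\PP H^0(\cU^*)$ with $\gamma(x)=0$. It is a $\PP^2$-bundle over $S$, with fibres $P_x$. It is the centre of the flop in \cite{Yo} and \cite[\S5]{Ma}, and we recall how it embeds in $\cM_S$. The bundle $\cU_S$ is stable and $H^0(\cU_S)=H^1(\cU_S)=0$ \cite[Lem.~3.1]{BF9}.

For $(x,[\gamma])\in P$, the sheaf $I=\cU_S^*/\gamma$ is torsion-free and stable, and
$$\Ext^1(\cO_x,I)=\ker\bigl(\Ext^2(\cO_x,\cO_S)\xrightarrow{\gamma}\Ext^2(\cO_x,\cU_S^*)\bigr)\simeq\C.$$
The nonsplit extension $F_{x,\gamma}$ of $\cO_x$ by $I$ belongs to $\cM_S$. The composition
$$\Hom(\cU^*_S,\cO_x)\to\Ext^1(\cU_S^*,I)\to H^2(\cU_S)$$
is dual to the evaluation map of $\cU_S^*$ at $x$, so it is injective. Hence $\Hom(\cU^*_S,F_{x,\gamma})=\C$. The kernel and cokernel of the generator recover $[\gamma]$ and $x$, and the same holds over $\C[\eps]$. So $P\to\cM_S$ is a closed embedding.

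Every $2$-form on $P$ comes from $S$, and $P$ has codimension $2$. Therefore
\begin{equation}\label{eqcoiso}
T_P^\perp=T_{P/S}\qquad\text{and}\qquad N_{P/\cM_S}\simeq\Omega_{P/S}.
\end{equation}

\begin{theorem}\label{thmdouble}
The singular points of $\res(\cM_X)$ correspond bijectively to the $112$ nodes of $\lambda(\cH)$. Each has two preimages, and the two branches are transverse.
\end{theorem}

\begin{proof}
Let $F\in D$ lie over $L$. In \eqref{eqD}, the extension of $\cO_L(-1)$ by $\cU^*/\gamma$ is nonsplit. As $\det N_L=\cO_L(-1)$, its class lies in
$$\Ext^1(\cO_L(-1),\cU^*/\gamma)=\ker\bigl(H^0(\cO_L)\xrightarrow{\gamma}H^0(\cU^*_L)\bigr).$$
So $\gamma$ belongs to the isotropic plane $A_L$ of sections vanishing on $L$, and $(L,[\gamma])$ determines $F$. Restricting \eqref{eqD} to $S$ gives $F_S\simeq F_{\lambda(L),\gamma}$. Thus $\res$ maps $D$ into $P$, over $\lambda$. It maps the fibre $R_L\simeq\PP^1$ of $D$ isomorphically onto the line $\PP A_L\subset P_{\lambda(L)}$.

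If $L\neq L'$ and $\lambda(L)=\lambda(L')=x$, then $\PP A_L$ and $\PP A_{L'}$ are distinct lines of the plane $P_x$. They meet at exactly one point. With Lemma~\ref{lemnodes}, this gives the bijection and the number of preimages.

Next we claim that, for every $F\in R=R_L$, the tangent space $T_F$ of $\cM_X$ meets $T_{P/S}$ exactly in $T_R$. The differential of $\res$ induces a map
$$\cO_R(-1)=N_{D/\cM_X}|_R\to N_{P/\cM_S}|_R=\Omega_{\PP^2}|_R=\cO_R(-1)\oplus\cO_R(-2),$$
which is either zero or nowhere vanishing. Suppose it is zero. Then $T_{\cM_X}|_R\subset T_P|_R$. Taking orthogonals, \eqref{eqcoiso} shows that $T_{\cM_X}|_R$ contains $T_{\PP^2}|_R=\cO_R(2)\oplus\cO_R(1)$. This is impossible, because $T_{\cM_X}|_R$ has a filtration with factors $\cO_R(2)$, $\cO_R$ and $\cO_R(-1)$. So the map vanishes nowhere, and $T_F\not\subset T_P$. Taking orthogonals again gives $T_F\not\supset T_{P/S}$, which proves the claim.

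Finally, let $F\in R_L$ and $G\in R_{L'}$ be the two preimages of a singular point. The two branches of $\lambda(\cH)$ are transverse in $S$, and the two lines are transverse in $P_x$. So the tangent planes of $D$ at $F$ and $G$ span $T_P$, and $T_F+T_G\supset T_P$. As $T_F$ and $T_G$ are Lagrangian,
$$T_F\cap T_G=(T_F+T_G)^\perp\subset T_{P/S}.$$
By the claim, $T_F\cap T_G=T_{R_L}\cap T_{R_{L'}}=0$.
\end{proof}

\end{document}
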